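\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\D}{\mathbf{D}}
\newcommand{\AS}{\mathbf{AS}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Short Refutation of the Exact Gotsman-Linial Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gotsman and Linial conjectured that a particular symmetric function has the largest average sensitivity among degree-$d$ polynomial threshold functions on $n$ variables. Chapman disproved this for almost all $n$ and $d$, treating three cases separately. We prove his theorem, including its quantitative bound, with one polynomial and one edge count. The proof also covers $(n,d)=(6,3)$, where the conjecture had been reported to hold.
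\end{abstract}

\section{Introduction}

A function $f:\{-1,1\}^n\to\{-1,1\}$ is a \emph{polynomial threshold function of degree $d$}, or $(n,d)$-PTF, if $f=\sgn p$ for a real polynomial $p$ of degree at most $d$ with no zero on the hypercube. Gotsman and Linial \cite{GL94} asked how sensitive such a function can be. We measure sensitivity by counting edges, in the notation of Chapman \cite{Cha18}.

\begin{definition}
An edge of the hypercube is \emph{cut} by $f$ if $f$ takes different values at its two ends. The \emph{dichromatic count} $\D[f]$ is the number of cut edges, and the \emph{average sensitivity} of $f$ is $\AS[f]:=2^{1-n}\D[f]$.
\end{definition}

The natural candidate for the maximum changes sign between consecutive layers of the hypercube, as near the middle as possible. Let $R$ consist of the $d$ integers congruent to $n+1$ modulo $2$ that are nearest to $0$, and put
\[
f^*_{n,d}(z):=\sgn\prod_{r\in R}(z_1+\dots+z_n-r).
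\]
When $n-d$ is odd there are two choices of $R$. They are mirror images and give the same dichromatic count, and we take the one containing $-d$.

\begin{conjecture}[Gotsman-Linial]\label{GL}
No $(n,d)$-PTF has larger average sensitivity than $f^*_{n,d}$.
\end{conjecture}

\subsection{Result}

The main theorem of Chapman \cite[Theorem 1.1]{Cha18} refutes Conjecture~\ref{GL}, by a factor $1+\Omega(n^{-1}e^{-d^2/n})$, when $d=2$ and $n\ge5$ is odd, and when $n\ge7$ and $3\le d\le n-3$. We give a short proof of the following statement, which contains it.

\begin{theorem}\label{main}
Let $2\le d\le n-3$, with $n$ odd if $d=2$. Then some $(n,d)$-PTF $f$ satisfies
\[
\AS[f]\ \ge\ \Bigl(1+\frac{e^{-d^2/n}}{1000\,n}\Bigr)\AS[f^*_{n,d}].
\]
\end{theorem}

The only additional pair is $(n,d)=(6,3)$. The arXiv version of \cite{Cha18} reports, in its Theorem~1.2 and on the basis of a computer search, that the conjecture holds for this pair. That report is incorrect, and Section~\ref{small} gives a counterexample that can be checked by hand.

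Section 2 reviews earlier work, Section 3 contains the whole proof, and Section 4 describes what is left open.

\subsection{Intuition}

Fix two or three of the variables. What remains of $f^*_{n,d}$ is the sign of a polynomial with $d$ roots in the sum of the other variables. When the fixed variables all equal $1$, these roots are far off center, where there are fewer edges to cut. We would like to move them back on this one subcube.

It turns out that we may move them anywhere without raising the degree, provided their sum is preserved. Moreover, that sum can be made small beforehand, because a root can slide freely between two consecutive layers without changing the function. After the move, each vertex of one layer of the subcube accounts for $d+1$ edges gained and only two or three edges lost.

\section{Preliminaries}

\subsection{Background}

The case $d=1$ of Conjecture~\ref{GL} follows from O'Neil's theorem on the number of edges cut by a hyperplane \cite{ON71}. For general $d$, the first nontrivial upper bounds are in \cite{HKM14,DRST14}, and Kane \cite{Kan13} proved $\AS[f]\le\sqrt n\,(\log n)^{O_d(1)}$ for fixed $d$. A recent preprint of OpenAI \cite{OAI26} gives $\AS[f]\le 8d\sqrt n$, which is the asymptotic form of the conjecture. We use none of these results.

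\subsection{Progress}

The closest earlier work is \cite{Cha18}. There, one quadratic handles $d=2$. For $d\ge3$, four auxiliary polynomials are combined at two scales of perturbation, and the sign of the result is determined in five regions. Three edge sums are then evaluated, one for $d=2$ and one for each parity of $n-d$. Independently, Kim, Maldonado and Wellens \cite{KMW17} found counterexamples for $d=2$ and odd $n\ge5$, starting from a computer search.

From Chapman we take the idea of separating two or three variables from the rest, and the idea of perturbing a polynomial that vanishes on the middle layers. When $d=2$ and $n$ is odd, or $d\ge3$ and $n-d$ is even, our functions are his, up to negating inputs and output. For odd $n-d$ and $d\ge 3$ we use a different function, a restriction of his example on $n+1$ variables. The new ingredients are the root exchange of Lemma~\ref{exchange}, which replaces the sign analysis, and the reflection in the proof of Theorem~\ref{count}, which replaces the three sums.

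\section{Refutation of the Conjecture}

Fix $2\le d\le n-3$. Let $k:=2$ if $n-d$ is odd and $k:=3$ if $n-d$ is even, and let $m:=n-k$. Then $m\ge d+1$ and $m\equiv d+1\pmod 2$. For $z\in\{-1,1\}^n$, put
\[
x:=\begin{cases}z_1+z_2+1&\text{if }k=2,\\ z_1+z_2+z_3&\text{if }k=3,\end{cases}
\qquad\qquad y:=z_{k+1}+\dots+z_n .
\]
Thus $x\in\{-1,1,3\}$ if $k=2$, and $x\in\{-3,-1,1,3\}$ if $k=3$. In both cases
\[
f^*:=f^*_{n,d}=\sgn W(x+y),\qquad\text{where}\quad W(t):=\prod_{i\in I}(t-i),\quad I:=\{1-d,\,3-d,\,\dots,\,d-1\}.
\]

\begin{definition}
A \emph{row} is the set of inputs with a given value of $x$. A \emph{level} is an integer congruent to $m$ modulo $2$. If $t-1$ and $t+1$ are levels, then \emph{gap $t$} is the interval $(t-1,t+1)$. In the cube $\{-1,1\}^m$, let $N(s)$ be the number of vertices with coordinate sum $s$, and let $E(t)$ be the number of edges joining the sums $t-1$ and $t+1$.
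\end{definition}

The elements of $I$ are levels. The functions $N$ and $E$ are even, and vanish beyond the range of the cube. A vertex with sum $d+1$ has $d+1$ more coordinates equal to $1$ than to $-1$, and so has $d+1$ more edges going down than going up. Hence
\begin{equation}\label{updown}
E(d)-E(d+2)=(d+1)N(d+1).
\end{equation}

\subsection{A Small Counterexample}\label{small}

This example is not needed for the general proof. For $(n,d)=(6,3)$, the cubic $y(y-2)(2y+x+4)-z_1z_2(y-1)$ has the following signs.
\[
\begin{array}{c|ccccc}
 & y=-4 & y=-2 & y=0 & y=2 & y=4\\ \hline
x=-1 & - & - & + & - & +\\
x=1 & - & + & - & + & +\\
x=3 & - & + & + & - & +
\end{array}
\]
The levels have sizes $1,4,6,4,1$, the gaps between them hold $4,12,12,4$ edges, and the middle row consists of two copies of the $4$-cube. So $28+2\cdot28+20=104$ edges are cut within rows, and $2(4+6+4)+2(6+4)=48$ are cut between rows. The total is $152$, whereas $\D[f^*_{6,3}]=60+60+30=150$.

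\subsection{The General Case}

\begin{lemma}[Root exchange]\label{exchange}
Let $\delta\in\mathbb R$, and let $Q$ be a monic real polynomial of degree $d$ whose roots sum to $-3d\delta$. Then there is a real polynomial $p(x,y)$ of total degree at most $d$ such that
\[
p(\pm1,y)=W(y\pm\delta),\qquad p(3,y)=Q(y),\qquad p(-x,-y)=(-1)^dp(x,y).
\]
\end{lemma}

\begin{proof}
The roots of $W(y+3\delta)$ also sum to $-3d\delta$, so $Q(y)-W(y+3\delta)=\sum_{j=0}^{d-2}c_jy^j$ for some reals $c_j$. Take
\[
p(x,y):=W(y+\delta x)+\frac{x^2-1}{8}\sum_{j=0}^{d-2}c_j\Bigl(\frac x3\Bigr)^{d-2-j}y^j .
\]
The degree bound and the values at $x=\pm1$ and $x=3$ are immediate. Since $W(-t)=(-1)^dW(t)$, every monomial of $p$ has degree congruent to $d$ modulo $2$, which gives the symmetry.
\end{proof}

\begin{theorem}\label{count}
There is an $(n,d)$-PTF $f$ with $\D[f]-\D[f^*]=(k-1)(d+1-k)\,N(d+1)$.
\end{theorem}

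\begin{proof}
Let $\delta:=1/(4d)$, and let $Q$ be the monic polynomial with roots
\[
-d+\delta\qquad\text{and}\qquad i+\delta\quad(i\in I,\ i\ne1-d).
\]
These sum to $d\delta-1=-3d\delta$. Take $p$ from Lemma~\ref{exchange} and put $f:=\sgn p(x,y)$. On each row, $p$ is a monic polynomial in $y$ with $d$ real roots, none of them an integer, so $f$ is an $(n,d)$-PTF.

The sign of such a polynomial at a level is $-1$ raised to the number of roots above that level. The roots of $W(y\pm\delta)$ and $W(y\pm1)$ lie in the same gaps, so $f=f^*$ on the rows $x=\pm1$. It remains to compare the edges that meet the rows $x=\pm3$.

The row $x=3$ is a single copy of $\{-1,1\}^m$. Each of its vertices has $k$ neighbors outside it, all with $x=1$ and the same $y$. So there are two kinds of edge.
\begin{itemize}
\item \emph{Edges inside the row.} The $E(t)$ edges across gap $t$ are cut exactly when that gap contains a root, since no gap contains two. The roots are those of $Q$ for $f$, and the numbers $i-3$ with $i\in I$ for $f^*$.
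\item \emph{Edges leaving the row.} The $kN(s)$ edges at level $s$ are cut exactly when an odd number of roots pass $s$ as we move the roots for $x=1$ to the roots for $x=3$. For $f$, the lowest root stays in gap $-d$, and each other root moves from $i-\delta$ to $i+\delta$, passing only level $i$. For $f^*$, each root moves from $i-1$ to $i-3$, passing only level $i-2$.
\end{itemize}
This gives the first two lines of the following table, in which progressions have step $2$. The third line is the second with every entry negated, and it counts the same number of edges because $E$ and $N$ are even.
\[
\begin{array}{l|l|l}
 & \text{gaps cut inside the row} & \text{levels cut leaving the row}\\ \hline
f & 4-d,\dots,d\ \text{ and }\ {-d} & 3-d,\dots,d-1\\
f^* & -d-2,\dots,d-4 & -d-1,\dots,d-3\\
f^*\text{, reflected} & 4-d,\dots,d\ \text{ and }\ d+2 & 3-d,\dots,d-1\ \text{ and }\ d+1
\end{array}
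\]
Compare the first and third lines. By \eqref{updown}, the gain of $f$ over $f^*$ on these edges is
\[
E(-d)-E(d+2)-kN(d+1)=(d+1-k)N(d+1).
\]
If $k=2$, there is no row $x=-3$ and we are done. If $k=3$, the map $z\mapsto-z$ exchanges the rows $x=\pm3$ and multiplies both $f$ and $f^*$ by $(-1)^d$. No edge meets both rows, so the gain doubles.
\end{proof}

The hypotheses of Theorem~\ref{main} give $d\ge k$, so the gain is positive and the conjecture is refuted in every case claimed.

\subsection{The Size of the Separation}

Only a standard binomial estimate is still needed, and we include its proof. Write $M:=m+1$ and $N_{\max}:=\binom{m}{\lfloor m/2\rfloor}$.

\begin{lemma}\label{binomial}
Every level $s$ with $0\le s\le m$ satisfies $N(s)\ge e^{-s^2/M}N_{\max}$.
\end{lemma}

\begin{proof}
The function $\lambda(t):=\ln\frac{M+t}{M-t}$ is nonnegative and convex on $[0,M)$. For each gap $t$ contained in $[0,s]$, we therefore have
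\[
\ln\frac{N(t-1)}{N(t+1)}=\lambda(t)\le\frac12\int_{t-1}^{t+1}\lambda .
\]
The value $N_{\max}$ is attained at level $0$ or $1$. Sum over these gaps, put $\tau:=s/M$, and use $\ln(1\pm\tau)\le\pm\tau$:
\[
\ln\frac{N_{\max}}{N(s)}\le\frac12\int_0^s\lambda=\frac M2\bigl[(1+\tau)\ln(1+\tau)+(1-\tau)\ln(1-\tau)\bigr]\le M\tau^2=\frac{s^2}{M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The coefficient in Theorem~\ref{count} is $d-1$ if $k=2$ and $2(d-2)$ if $k=3$. Since $d\ge k$, it is at least $d/2$. Every edge cut by $f^*$ has its upper end in one of $d$ layers of $\{-1,1\}^n$, and a layer has at most $2^kN_{\max}$ vertices, so $\D[f^*]\le8dnN_{\max}$. By Lemma~\ref{binomial},
\[
\frac{\AS[f]}{\AS[f^*]}-1\ \ge\ \frac{N(d+1)}{16\,nN_{\max}}\ \ge\ \frac{e^{-(d+1)^2/M}}{16\,n}.
\]
Finally, $d<M<n$ and $n-M\le2$ give
\[
\frac{(d+1)^2}{M}-\frac{d^2}{n}=\frac{2d+1}{M}+\frac{d^2(n-M)}{Mn}\le4,
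\]
and $16e^4<1000$.
\end{proof}

\section{Conclusion}

Conjecture~\ref{GL} fails throughout the range $2\le d\le n-3$, except possibly when $d=2$ and $n$ is even. Outside this range it is true \cite{ON71,Cha18}, by arguments that do not depend on a computer search.

In the exceptional case we have $k=3$ and $d+1-k=0$, so the function of Theorem~\ref{count} ties with $f^*_{n,2}$. Chapman conjectures that no quadratic threshold function does better for even $n$. He gives a computer-assisted proof for $n=6$, which we have not rechecked. The present argument does not decide this case.

\end{document}
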